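# The endpoint Hörmander theorem for spectral multipliers on Besov and Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a nonnegative self-adjoint operator with Gaussian heat kernel bounds on a space of homogeneous type of dimension $n$. Bui and Duong proved that $F(\sqrt L)$ is bounded on $\dot F^{\alpha,L}_{p,q}$ if $F$ satisfies a Hörmander condition of order $s>n(1/\min(1,p,q)-1/2)$. We prove boundedness at the critical order
$$s=n\max\{|1/p-1/2|,\ |1/q-1/2|\}=:n(1/\rho-1/2),$$
with smoothness measured in a Besov space $B^s_{u,\rho}$. Neither $s$ nor the summability index $\rho$ can be improved, for any $(p,q)\neq(2,2)$. For Fourier multipliers on $L^p(\mathbb R^n)$, $1<p<2$, the method raises the summability index in Seeger's endpoint theorem from $1$ to the optimal value $p$.

## 1. Introduction

### 1.1. Setting

We work in the setting of [BD]. Thus $(X,d,\mu)$ is a space of homogeneous type with quasi-metric $d$ and $\mu(X)=\infty$. The volume $V(x,t)=\mu(B(x,t))$ satisfies
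$$V(x,\lambda t)\le C\lambda^nV(x,t)\qquad(\lambda\ge1).$$
The operator $L$ is nonnegative and self-adjoint on $L^2(X)$, and its heat kernel satisfies
$$|p_t(x,y)|\le C\,V(x,\sqrt t)^{-1}\exp\big(-d(x,y)^2/(ct)\big).\tag{GE}$$

For a sequence of functions $(h_k)_{k\in\mathbb Z}$, let $\|(h_k)\|_{p,q}$ be its $L^p(\ell^q)$ quasi-norm. When $q<p=\infty$ we make the usual modification
$$\|(h_k)\|_{\infty,q}=\sup_j\sup_{Q\in\mathcal D_j}\Big(\frac1{\mu(Q)}\int_Q\sum_{k\ge j}|h_k|^q\,d\mu\Big)^{1/q},$$
where $\mathcal D_j$ is the family of dyadic cubes of size $2^{-j}$ (see §2).

Fix $\psi\in C_c^\infty$ supported in $[1/2,2]$ with $\sum_k\psi(2^{-k}\lambda)=1$ for $\lambda>0$. Put $f_k=2^{k\alpha}\psi(2^{-k}\sqrt L)f$ and
$$\|f\|_{\dot F^{\alpha,L}_{p,q}}=\|(f_k)\|_{p,q},\qquad \|f\|_{\dot B^{\alpha,L}_{p,q}}=\big\|(\|f_k\|_p)_k\big\|_{\ell^q}.$$
The space $\dot F^{0,L}_{p,2}$ is $L^p$ for $1<p<\infty$, and is the Hardy space $H^p_L$ for $p\le1$ [BBD].

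Let $\Delta_l$, $l\ge0$, be the inhomogeneous Littlewood–Paley operators on $\mathbb R$ or $\mathbb R^n$, with even symbols. Fix a nonzero $\eta\in C_c^\infty(0,\infty)$ and set
$$\|G\|_{B^s_{u,\tau}}=\big\|(2^{ls}\|\Delta_lG\|_u)_{l\ge0}\big\|_{\ell^\tau},\qquad [F]_{s,u,\tau}=\sup_{t>0}\|\eta\,F(t\,\cdot)\|_{B^s_{u,\tau}}.$$

Two optional hypotheses allow $u<\infty$. Both concern all $R>0$ and all bounded Borel functions $G$ supported in $[0,R]$. The first is the Plancherel condition of [DOS, BD], with $2\le\tilde q\le\infty$:
$$\int_X|K_{G(\sqrt L)}(x,y)|^2\,d\mu(x)\le C\,V(y,1/R)^{-1}\|G(R\,\cdot)\|_{\tilde q}^2.\tag{P}$$
The second is the restriction condition $\mathrm{ST}(r,u)$ of [COSY], with $1\le r\le2$ and $1\le u\le\infty$:
$$\|G(\sqrt L)1_{B(x,t)}\|_{r\to2}\le C\,V(x,t)^{\frac12-\frac1r}(Rt)^{n(\frac1r-\frac12)}\|G(R\,\cdot)\|_u\qquad(x\in X,\ t\ge1/R).$$
Here $\|G\|_\infty$ means $\sup|G|$. By the spectral theorem, **$\mathrm{ST}(2,\infty)$ always holds.**

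### 1.2. Previous results

*General operators.* Assume (P) and $\sup_t\|\eta F(t\cdot)\|_{W^{\tilde q}_s}<\infty$. Bui and Duong [BD] proved that $F(\sqrt L)$ is bounded on $\dot F^{\alpha,L}_{p,q}$ ($p,q<\infty$) and on $\dot B^{\alpha,L}_{p,q}$ ($p<\infty$) if
$$s>\max\Big\{n\Big(\frac1{\min(1,p,q)}-\frac12\Big),\ \frac1{\tilde q}\Big\}.\tag{1.1}$$
This extends theorems of Duong, Ouhabaz and Sikora [DOS] on $L^p$ and of Duong and Yan [DY] on $H^p_L$. Under $\mathrm{ST}(r,u)$, Chen, Ouhabaz, Sikora and Yan [COSY] obtained $L^p$ bounds for $r<p<r'$ from a $W^u_s$ condition with $s>\max\{n(1/r-1/2),1/u\}$. See [Ch] for Hardy spaces.

All these theorems require a strict inequality for $s$. The critical order has been reached for particular multipliers, such as Schrödinger groups [CDLY] and, in the weak-type sense, Bochner–Riesz means [COSY].

*Euclidean space and compact manifolds.* Here endpoint theorems are known for whole classes of multipliers.

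- For $\min(p,q)<1$, endpoint theorems on $\mathbb R^n$ with summability index $\min(p,q)$ are due to Baernstein and Sawyer [BS] for $H^p$, and to Park [P] for Triebel–Lizorkin spaces.
- For $1<p<2$, Seeger [Se] proved that a localized $B^{n(1/p-1/2)}_{u,1}(\mathbb R^n)$ condition with $1/u<1/p-1/2$ gives an $L^p$ Fourier multiplier. More generally, for $p<r\le2$ one may use the Besov space of order $n(1/p-1/r)$ and summability index $1$ built on the space $M_r$ of $L^r$ multipliers. The sparse refinements in [BRS] also have index $1$. Slavíková [Sl] showed that a Sobolev condition of critical order does not suffice.
- Summability index $p$, with $u=2$, was obtained by Lee, Rogers and Seeger [LRS] for radial multipliers, and by Kim [K] on compact manifolds. Both results use curvature and require $1<p<2(n+1)/(n+3)$. They include Lorentz space estimates, which we do not consider.

### 1.3. New results

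For $0<\rho<2$ put
$$s(\rho)=n\Big(\frac1\rho-\frac12\Big).$$
Let $\rho'$ be the conjugate exponent, with $\rho'=\infty$ if $\rho\le1$. Then $p\in[\rho,\rho']$ if and only if $n|1/p-1/2|\le s(\rho)$.

**Theorem 1.** *Assume* (GE) *and $\mathrm{ST}(r,u)$, and let $0<\rho<r$. Let $F$ be a bounded Borel function, continuous on $(0,\infty)$ if $u=\infty$. Then for all $\alpha\in\mathbb R$ and $f\in L^2(X)$,*
$$\|F(\sqrt L)f\|_{\dot F^{\alpha,L}_{p,q}}\le C\,[F]_{s(\rho),u,\rho}\,\|f\|_{\dot F^{\alpha,L}_{p,q}}\qquad\text{if }p,q\in[\rho,\rho'],\tag{1.2}$$
$$\|F(\sqrt L)f\|_{\dot B^{\alpha,L}_{p,q}}\le C\,[F]_{s(\rho),u,\rho}\,\|f\|_{\dot B^{\alpha,L}_{p,q}}\qquad\text{if }p\in[\rho,\rho'],\ 0<q\le\infty.\tag{1.3}$$

For $p,q<\infty$ the operator extends to the whole space by density. It then extends to $\dot B^{\alpha,L}_{p,\infty}$ by real interpolation in $\alpha$; see [BD, §3] for both facts. For the other infinite exponents we assert the inequalities for $f\in L^2$.

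**Corollary 2.** *The estimates* (1.2) *and* (1.3) *hold in each of the following cases.*

1. *Under* (GE) *alone, with $0<\rho<2$ and $u=\infty$.*
2. *Under* (GE) *and* (P)*, with $0<\rho<1$ and $u=\tilde q$.*
3. *Under* (GE) *and* (P)*, with $1\le\rho<2$ and $u>\tilde q\rho/(2-\rho)$.*

This contains both main theorems of [BD]. Given (1.1), choose $\rho<\min(1,p,q)$ with $s(\rho)<s$, and use $W^{\tilde q}_s\subset B^{s(\rho)}_{\tilde q,\rho}$.

Under (GE) alone we obtain, in particular,
$$\|F(\sqrt L)\|_{L^p\to L^p}\lesssim[F]_{n|\frac1p-\frac12|,\,\infty,\,\min(p,p')}\qquad(1<p<\infty,\ p\ne2),$$
$$\|F(\sqrt L)\|_{H^p_L\to H^p_L}\lesssim[F]_{n(\frac1p-\frac12),\,\infty,\,p}\qquad(0<p\le1).$$

Both indices are optimal, in every Euclidean dimension.

**Theorem 3.** *Let $L=-\Delta$ on $\mathbb R^n$, $n\ge1$, and let $0<\rho<2$. There is a bounded function $F$, continuous on $(0,\infty)$, with the following properties.*

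- *$[F]_{s(\rho),\infty,\tau}<\infty$ for every $\tau>\rho$.*
- *$F(\sqrt L)$ is unbounded for the $\dot F^{\alpha,L}_{p,q}$ quasi-norm whenever $n\max\{|1/p-1/2|,|1/q-1/2|\}\ge s(\rho)$.*
- *$F(\sqrt L)$ is unbounded for the $\dot B^{\alpha,L}_{p,q}$ quasi-norm whenever $n|1/p-1/2|\ge s(\rho)$.*

Together these results give a characterization. Let $(p,q)\ne(2,2)$, and define $\rho$ by $s(\rho)=n\max\{|1/p-1/2|,|1/q-1/2|\}$. The condition $[F]_{s,\infty,\tau}<\infty$ guarantees boundedness on $\dot F^\alpha_{p,q}(\mathbb R^n)$ **if and only if** either $s>s(\rho)$, or $s=s(\rho)$ and $\tau\le\rho$. In these cases it guarantees boundedness for every $L$ satisfying (GE) in dimension $n$.

The proof also applies to non-radial Fourier multipliers. Fix an even $\varphi\in C_c^\infty(\mathbb R)$, supported in $1/4\le|\lambda|\le4$ and equal to $1$ on $[1/2,2]$.

**Theorem 4.** *Let $m\in L^\infty(\mathbb R^n)$ and $m_k(\xi)=\varphi(|\xi|)m(2^k\xi)$. Let $1\le r\le2$ and $0<\rho<r$. Then $m(D)$ satisfies* (1.2) *and* (1.3) *on $\mathbb R^n$, with $[F]_{s(\rho),u,\rho}$ replaced by*
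$$\sup_k\Big(\sum_{l\ge0}\big(2^{ln(\frac1\rho-\frac1r)}\|\Delta_lm_k\|_{M_r}\big)^\rho\Big)^{1/\rho}.$$
*In particular, if $1<p<2$ and $0\le1/u<1/p-1/2$, then*
$$\|m\|_{M_p}\le C\sup_k\|m_k\|_{B^{n(1/p-1/2)}_{u,p}(\mathbb R^n)}.\tag{1.4}$$

To my knowledge, Theorem 1 is new for general $L$ already on $L^p$ and $H^p_L$, and (1.4) is new on $\mathbb R^n$. Theorem 4 replaces the index $1$ in Seeger's theorem by $p$, and Theorem 3 shows that $p$ is the largest possible index. For $L=-\Delta$, $n\ge2$, $r=2(n+1)/(n+3)$ and $u=2$, Theorem 1 recovers the $L^p$ multiplier bound of [LRS].

### 1.4. Method

Finite propagation speed splits each dyadic piece of $F(\sqrt L)$ into operators that spread over $2^l$ wavelengths, $l\ge0$. At critical smoothness their norms have no geometric decay in $l$. For $\rho>1$, the triangle inequality therefore gives only summability index $1$.

The main new ingredient is Lemma 5, which performs the summation with index $\rho$. Its proof uses a version of the heavy-path decomposition of Sleator and Tarjan [SlT], and a splitting like the one in Rosenthal's inequality.

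To combine different frequencies we adapt known methods. For $p<q$ we use an atomic decomposition of Chang–Fefferman type [CF, FJ], with a splitting into short and long range as in [HNS, LRS]. For $q<p$ we use a sharp-function argument, as in [Se, P].

Constants in $\lesssim$ depend only on the exponents, the fixed cutoffs and the constants in the hypotheses. We write $M$ for the Hardy–Littlewood maximal operator and $M_vh=(M|h|^v)^{1/v}$.

## 2. A summation inequality

We use Christ's dyadic cubes [C], repeating or omitting generations so that the scales are $2^{-k}$. This gives partitions $\mathcal D_k$ of $X$, up to null sets, such that $\mathcal D_{k+1}$ refines $\mathcal D_k$ and
$$B(x_Q,c_02^{-k})\subset Q\subset B(x_Q,C_02^{-k})\qquad(Q\in\mathcal D_k),$$
with $C_0\ge1$. A cube always carries its generation as a label. We write $P\preceq Q$ if $P$ is $Q$ or a descendant of $Q$. By doubling,
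$$\mu(Q)\lesssim2^{ni}\mu(P)\qquad(P\in\mathcal D_j,\ Q\in\mathcal D_{j-i},\ P\preceq Q).\tag{2.1}$$
Since $\mu(X)=\infty$, the measures of the successive ancestors of any cube tend to infinity.

Let $\mathcal V_k$ be the space of functions that are constant on each cube of $\mathcal D_k$. Let $E_k$ be the operator of averaging over these cubes. Put $E_{k,v}f=(E_k|f|^v)^{1/v}$, and let $E_{k,\infty}f$ be the essential supremum of $|f|$ on each cube.

If $g\in\mathcal V_j$, $i\ge0$ and $0<p\le r<\infty$, then
$$\|E_{j-i,r}g\|_p\lesssim2^{in(\frac1p-\frac1r)}\|g\|_p.\tag{2.2}$$
Indeed, let $Q\in\mathcal D_{j-i}$, and let $g_P$ be the values of $g$ on the cubes $P\in\mathcal D_j$ below $Q$. Then
$$\int_Q(E_{j-i,r}g)^p=\mu(Q)^{1-\frac pr}\Big(\sum_P|g_P|^r\mu(P)\Big)^{\frac pr}\le\sum_P|g_P|^p\mu(P)\Big(\frac{\mu(Q)}{\mu(P)}\Big)^{1-\frac pr},$$
and (2.1) applies.

**Lemma 5.** *Let $0<\rho\le2$, $\rho<r<\infty$ and $\sigma=n(1/\rho-1/r)$. For $g\in\mathcal V_j$ and $a_i\ge0$,*
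$$\Big\|\sum_{i\ge0}a_i2^{-i\sigma}E_{j-i,r}g\Big\|_\rho\lesssim\|a\|_{\ell^\rho}\|g\|_\rho.$$

*Proof.* By monotone convergence we may restrict to $0\le i\le J$. We may then work on a single cube $Q_0\in\mathcal D_{j-J}$.

Consider the finite tree of cubes $Q\preceq Q_0$ of generation at most $j$. Write $i(Q)=i$ if $Q\in\mathcal D_{j-i}$. The leaves are the cubes with $i(Q)=0$. Put $\mathcal E=\int_{Q_0}|g|^\rho$.

**Step 1: weights.** Let $\beta=\rho/r\in(0,1)$, and define
$$\nu(Q)=\int_Q|g|^r,\qquad\theta_Q=\min_{R\preceq Q}2^{-ni(R)}\mu(R),\qquad z_Q=\theta_Q^{1-\beta}\nu(Q)^\beta,$$
where the minimum is over cubes of the tree. Clearly $\theta_Q\le\theta_R$ if $R\preceq Q$. By (2.1), $\theta_Q\approx2^{-ni(Q)}\mu(Q)$.

Since $\sigma\rho=n(1-\beta)$, on a cube $Q$ with $i(Q)=i$ we have
$$\big(2^{-i\sigma}E_{j-i,r}g\big)^\rho\approx z_Q/\mu(Q).\tag{2.3}$$
For a leaf $P$ we have $z_P=\int_P|g|^\rho$. So the sum of $z_P$ over all leaves is $\mathcal E$.

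**Step 2: decomposition into paths.** For each non-leaf $Q$, choose a child $Q'$ with the largest value of $\nu$. Call $Q'$ *heavy* if $\theta_Q\ge2^{-n/2}\theta_{Q'}$. Call all other non-root cubes *light*. Each cube has at most one heavy child.

By concavity of $t^\beta$ and maximality of $\nu(Q')$,
$$\nu(Q)^\beta\le\nu(Q')^\beta+\beta\,\nu(Q')^{\beta-1}\sum_{R\ne Q'}\nu(R)\le\nu(Q')^\beta+\beta\sum_{R\ne Q'}\nu(R)^\beta,$$
where $R$ runs over the children of $Q$. The inequality between the outer terms is trivial if $\nu(Q)=0$. Multiplying by $\theta_Q^{1-\beta}$ gives
$$z_Q\le\sum_{R\text{ heavy child of }Q}z_R+\delta\sum_{R\text{ light child of }Q}z_R,\qquad\delta=\max\{\beta,\,2^{-n(1-\beta)/2}\}<1.\tag{2.4}$$
Sum this over all non-leaves:
$$\sum_{\text{non-leaves}}z_Q\le\sum_{\text{all cubes}}z_Q-(1-\delta)\sum_{R\text{ light}}z_R.$$
It follows that
$$\sum_{R\text{ light}}z_R\le\frac{\mathcal E}{1-\delta}.\tag{2.5}$$

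Join each heavy cube to its parent. This partitions the tree into vertical paths $\pi$, some of which may be single cubes. Let $Q_\pi$ be the top cube of $\pi$, and put $\lambda_\pi=\max_{Q\in\pi}z_Q^{1/2}$.

Iterate (2.4) down a path $\pi$. This bounds $\lambda_\pi^2$ by the sum of $z_R$ over the light children of cubes of $\pi$, plus $z_P$ if $\pi$ ends in a leaf $P$. Hence, by (2.5),
$$\sum_\pi\lambda_\pi^2\lesssim\mathcal E.\tag{2.6}$$
If $R\preceq Q$ lie on the same path, the definition of a heavy cube gives
$$\frac{\mu(R)}{\mu(Q)}\approx2^{-n(i(Q)-i(R))}\frac{\theta_R}{\theta_Q}\le2^{-n(i(Q)-i(R))/2}.\tag{2.7}$$

**Step 3: an $L^2$ estimate.** Define
$$b_i=a_i^{\rho/2},\qquad e_Q=\mu(Q)^{-1/2}1_Q,\qquad h_\pi=\sum_{Q\in\pi}b_{i(Q)}e_Q,\qquad H=\sum_\pi\lambda_\pi h_\pi.$$
Since $\rho/2\le1$, (2.3) gives
$$\Big(\sum_{i\le J}a_i2^{-i\sigma}E_{j-i,r}g\Big)^{\rho/2}\lesssim H\quad\text{on }Q_0.$$
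So it suffices to prove $\|H\|_2^2\lesssim\|b\|_{\ell^2}^2\,\mathcal E$.

By (2.7), $\langle e_R,e_Q\rangle\lesssim2^{-n|i(Q)-i(R)|/4}$ for cubes on the same path. Therefore
$$\|h_\pi\|_2\lesssim\|b\|_{\ell^2},\qquad\langle h_\pi,e_{Q_\pi}\rangle\lesssim\tilde b_{i(Q_\pi)},\qquad\text{where }\tilde b_i=\sum_{0\le i'\le i}2^{-n(i-i')/4}b_{i'}.$$
Note that $\|\tilde b\|_{\ell^2}\lesssim\|b\|_{\ell^2}$.

Let $h_\pi^\circ=\langle h_\pi,e_{Q_\pi}\rangle e_{Q_\pi}$, which is $h_\pi$ averaged over $Q_\pi$. Let $H^\circ=\sum_\pi\lambda_\pi h^\circ_\pi$. Top cubes of the same generation are disjoint. So Cauchy–Schwarz and (2.6) give
$$\|H^\circ\|_2\lesssim\sum_i\tilde b_i\Big(\sum_{i(Q_\pi)=i}\lambda_\pi^2\Big)^{1/2}\lesssim\|b\|_{\ell^2}\,\mathcal E^{1/2}.\tag{2.8}$$

Now let $\pi\ne\pi'$. If their top cubes are disjoint, then $\langle h_\pi,h_{\pi'}\rangle=0$. Otherwise we may suppose that $Q_{\pi'}$ is a strict descendant of $Q_\pi$. No cube $R\in\pi$ satisfies $R\preceq Q_{\pi'}$, because then $Q_{\pi'}$ would lie on $\pi$. So $h_\pi$ is constant on $Q_{\pi'}$, and
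$$\langle h_\pi,h_{\pi'}\rangle=\langle h_\pi,h^\circ_{\pi'}\rangle.$$
All these functions are nonnegative. Hence
$$\|H\|_2^2\le\sum_\pi\lambda_\pi^2\|h_\pi\|_2^2+2\langle H,H^\circ\rangle\le C\|b\|_{\ell^2}^2\,\mathcal E+\tfrac12\|H\|_2^2+2\|H^\circ\|_2^2.$$
Since $\|H\|_2$ is finite, (2.8) completes the proof. ∎

## 3. A discrete multiplier theorem

In §§3–5 we assume
$$1\le r\le2,\qquad0<\rho<r,\qquad\sigma=n(1/\rho-1/r)>0.$$
Say that an operator $A$ has *reach* at most $t$ if $\langle Af,g\rangle=0$ whenever $f$ and $g$ vanish outside two sets at distance greater than $t$. A matrix operator on $\mathcal V_k$ of finite reach has finitely many nonzero entries in each row and column, so it acts on all of $\mathcal V_k$.

**Theorem 6.** *For $k\in\mathbb Z$ and $l\ge0$, let $T_{k,l}$ be a matrix operator on $\mathcal V_k$ of reach at most $\kappa2^{l-k}$. Suppose that only finitely many are nonzero, and that*
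$$\max\{\|T_{k,l}\|_{r\to r},\ \|T_{k,l}^*\|_{r\to r}\}\le a_{k,l}2^{-l\sigma},\qquad\sup_k\sum_la_{k,l}^\rho\le1.$$
*Put $T_k=\sum_lT_{k,l}$. Then for $p,q\in[\rho,\rho']$ and $f_k\in\mathcal V_k$,*
$$\|(T_kf_k)\|_{p,q}\le C\|(f_k)\|_{p,q}.$$
*The constant depends only on $X$, $\kappa$ and the exponents.*

For $Q\in\mathcal D_j$, let $Q^*$ be the union of the cubes of $\mathcal D_j$ that meet $B(x_Q,\kappa_12^{-j})$. Choose $\kappa_1$ so large that, whenever $l\le k-j$,
$$T_{k,l}(1_Qf)=1_{Q^*}T_{k,l}(1_Qf),\qquad1_QT_{k,l}f=1_QT_{k,l}(1_{Q^*}f).\tag{3.1}$$
Each $Q^*$ consists of boundedly many cubes and lies in a ball of measure $\lesssim\mu(Q)$. For fixed $j$, the sets $Q^*$ have bounded overlap.

For a set $I$ of indices, write $T_k^I=\sum_{l\in I}T_{k,l}$. The notations $T_k^{<w}$ and $T_k^{\ge w}$ have the corresponding meaning.

### 3.1. One frequency

**Lemma 7.** *The following estimates hold for $f\in\mathcal V_k$, uniformly in $k$, in $I$ and in integers $w\ge0$. Here $\varepsilon>0$ depends only on $n$ and the exponents.*

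(a) *$\|T_k^If\|_p\lesssim\|f\|_p$ for $\rho\le p\le\rho'$.*

(b) *$\|T_k^{\ge w}f\|_p\lesssim2^{-\varepsilon w}\|E_{k-w,\infty}f\|_p$ for $\rho\le p<\rho'$.*

(c) *$\|E_{k-w,q}T_k^{\ge w}f\|_p\lesssim2^{-\varepsilon w}\|f\|_p$ for $\rho\le q<p\le\rho'$.*

*Proof.* The hypotheses are invariant under taking adjoints. So every estimate we prove also holds for the adjoints.

Let $0<p\le r$, and split $f$ over the cubes $Q\in\mathcal D_{k-l}$. By (3.1), bounded overlap, and Hölder's inequality on $Q^*$,
$$\|T_{k,l}f\|_p\lesssim a_{k,l}2^{-l\sigma}\Big(\sum_Q\mu(Q)^{1-\frac pr}\|1_Qf\|_r^p\Big)^{1/p}=a_{k,l}2^{-l\sigma}\|E_{k-l,r}f\|_p.\tag{3.2}$$

**Case 1: $|1/p-1/2|<1/\rho-1/2$.** We claim that $\|T_{k,l}\|_{p\to p}\lesssim2^{-\varepsilon l}$.

For $\rho<p\le r$, this follows from (3.2) and (2.2), with $\varepsilon=n(1/\rho-1/p)$. For $r\le p\le r'$, it follows from the hypothesis by interpolation. For $p\ge r'$ we have $\rho<p'\le r$, and it follows by duality.

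Summation in $l$ gives (a). It also gives (b) and (c), because $|f|\le E_{j,\infty}f$, and $\|E_{j,q}h\|_p\le\|h\|_p$ for $q\le p$.

**Case 2: $p=\rho$.** We prove that for $I\subset[w,\infty)$,
$$\|T_k^If\|_\rho\lesssim2^{-w\sigma}\|E_{k-w,r}f\|_\rho.\tag{3.3}$$
This gives (b), and with $w=0$ it gives (a).

Put $g=E_{k-w,r}f\in\mathcal V_{k-w}$. Then $E_{k-l,r}f=E_{k-l,r}g$ for $l\ge w$.

If $\rho\le1$, then (3.2) and (2.2) give $\|T_{k,l}f\|_\rho\lesssim a_{k,l}2^{-w\sigma}\|g\|_\rho$ for $l\ge w$. Summing the $\rho$-th powers proves (3.3).

If $\rho>1$, take $h\in L^{\rho'}$. By (3.1),
$$|\langle T_{k,l}f,h\rangle|\le a_{k,l}2^{-l\sigma}\sum_{Q\in\mathcal D_{k-l}}\|1_Qf\|_r\|1_{Q^*}h\|_{r'}\lesssim a_{k,l}2^{-l\sigma}\int E_{k-l,r}g\cdot M_{r'}h\,d\mu.$$
Since $r'<\rho'$, the operator $M_{r'}$ is bounded on $L^{\rho'}$. Thus
$$\|T_k^If\|_\rho\lesssim2^{-w\sigma}\Big\|\sum_{i\ge0}a_{k,w+i}2^{-i\sigma}E_{k-w-i,r}g\Big\|_\rho,$$
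and Lemma 5 gives (3.3).

**Case 3: $\rho\ge1$ and $p=\rho'$.** Part (a) follows from Case 2 by duality.

For (c), put $v=T_k^{\ge w}f$, and write $v=\omega|v|$ with $\omega\in\mathcal V_k$ unimodular. Let $0\le h\in\mathcal V_{k-w}\cap L^\rho$. Then $E_{k-w,r}(\omega h)=h$, so (3.3) for the adjoint gives
$$\int h\,E_{k-w,1}v\,d\mu=\langle f,(T_k^{\ge w})^*(\omega h)\rangle\lesssim2^{-w\sigma}\|f\|_p\|h\|_\rho.$$
This proves (c) for $q=1$.

For $1<q<p$, write $1/q=1-\vartheta+\vartheta/p$ with $0<\vartheta<1$. Then
$$E_{k-w,q}v\le(E_{k-w,1}v)^{1-\vartheta}(E_{k-w,p}v)^\vartheta.$$
By (a), $\|E_{k-w,p}v\|_p=\|v\|_p\lesssim\|f\|_p$. Hölder's inequality gives (c) with $\varepsilon=(1-\vartheta)\sigma$.

The three cases cover all $p\in[\rho,\rho']$. ∎

### 3.2. Proof of Theorem 6

We may assume that only finitely many $f_k$ are nonzero and that $\|(f_k)\|_{p,q}<\infty$. The case $p=q$ is Lemma 7(a).

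**The case $p<q$.** Put $G=\|(f_k)\|_{\ell^q}\in L^p$ and $\Omega_m=\{G>2^m\}$ for $m\in\mathbb Z$. Let $\mathcal W_m$ be the family of $\preceq$-maximal cubes $W$ with $\mu(W\cap\Omega_m)>\mu(W)/2$. Every cube satisfying this inequality lies below exactly one member of $\mathcal W_m$. The members of $\mathcal W_m$ are disjoint, so
$$\sum_m2^{mp}\sum_{W\in\mathcal W_m}\mu(W)\le2\sum_m2^{mp}\mu(\Omega_m)\lesssim\|G\|_p^p.\tag{3.4}$$

If $f_k\ne0$ on $P\in\mathcal D_k$, let $m(P)$ be the largest $m$ with $\mu(P\cap\Omega_m)>\mu(P)/2$. For $W\in\mathcal W_m$, let $f_{k,m,W}$ be the restriction of $f_k$ to the union of those $P\in\mathcal D_k$ with $m(P)=m$ and $P\preceq W$. For fixed $k$, these pieces have disjoint supports and sum to $f_k$. They vanish unless $k\ge j(W)$, where $j(W)$ is the generation of $W$.

At least half of each such $P$ lies outside $\Omega_{m+1}$, and $f_k$ is constant on $P$. Hence
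$$|f_{k,m,W}|\le2^{m+1},\qquad\sum_k\|f_{k,m,W}\|_q^q\le2\int_{W\setminus\Omega_{m+1}}G^q\,d\mu\lesssim2^{mq}\mu(W),\tag{3.5}$$
the second estimate being for $q<\infty$.

Define
$$f_k^w=\sum_m\sum_{W\in\mathcal W_m\cap\mathcal D_{k-w}}f_{k,m,W}.$$
Then
$$T_kf_k=\sum_m\sum_{W\in\mathcal W_m}T_k^{<k-j(W)}f_{k,m,W}+\sum_{w\ge0}T_k^{\ge w}f_k^w.\tag{3.6}$$

*The second sum in* (3.6). Use $\ell^p\subset\ell^q$, Lemma 7(b), (3.5) and (3.4):
$$\begin{aligned}
\|(T_k^{\ge w}f_k^w)\|_{p,q}^p&\lesssim2^{-\varepsilon wp}\sum_k\|E_{k-w,\infty}f_k^w\|_p^p\\
&\lesssim2^{-\varepsilon wp}\sum_k\sum_m\sum_{W\in\mathcal W_m\cap\mathcal D_{k-w}}2^{mp}\mu(W)\lesssim2^{-\varepsilon wp}\|G\|_p^p.
\end{aligned}$$
The geometric decay allows summation in $w$.

*The first sum in* (3.6). Put
$$U_{m,W}=\big\|\big(T_k^{<k-j(W)}f_{k,m,W}\big)_k\big\|_{\ell^q}.$$
By (3.1), this function vanishes outside $W^*$. By Lemma 7(a) and (3.5), $\|U_{m,W}\|_q\lesssim2^m\mu(W)^{1/q}$, also when $q=\infty$.

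If $p\le1$, then $\|\cdot\|_{p,q}^p$ is subadditive. Hölder's inequality gives $\|U_{m,W}\|_p^p\lesssim2^{mp}\mu(W)$, and we conclude by (3.4).

If $p>1$, let $\widetilde\Omega_m$ be the union of the cubes in $\mathcal W_m$. For $0\le h\in L^{p'}$,
$$\int h\sum_{m,W}U_{m,W}\,d\mu\lesssim\sum_{m,W}2^m\mu(W)\inf_WM_{q'}h\le\|M_{q'}h\|_{p'}\Big\|\sum_m2^m1_{\widetilde\Omega_m}\Big\|_p.$$
Since $q'<p'$, the first factor is $\lesssim\|h\|_{p'}$. A sum of distinct powers of $2$ is at most twice their supremum, so (3.4) bounds the second factor by $C\|G\|_p$. This finishes the case $p<q$.

**The case $q<p$.** Put
$$d_k=|T_kf_k|^q\in\mathcal V_k,\qquad\mathcal C=\sup_jE_j\Big(\sum_{k\ge j}d_k\Big),\qquad v=p/q>1.$$
We first show that
$$\|(T_kf_k)\|_{p,q}^q\lesssim\|\mathcal C\|_v.\tag{3.7}$$
For $p=\infty$ this is the definition. For $p<\infty$ it is Garsia's lemma [G], whose proof we recall.

Let $H=\sum_kd_k$, which lies in $L^v$ by Lemma 7(a). For $\lambda>0$, the sets
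$$Z_j=\Big\{\sum_{k<j}d_k\le\lambda<\sum_{k\le j}d_k\Big\}$$
partition $\{H>\lambda\}$, and $Z_j$ is a union of cubes of $\mathcal D_j$. Hence
$$\int(H-\lambda)_+\,d\mu\le\sum_j\int_{Z_j}\sum_{k\ge j}d_k\,d\mu\le\int_{\{H>\lambda\}}\mathcal C\,d\mu.$$
Multiply by $\lambda^{v-2}$ and integrate in $\lambda$. This gives $\int H^v\le v\int\mathcal CH^{v-1}$, and Hölder's inequality yields (3.7).

For $Q\in\mathcal D_j$ and $k\ge j$, split $T_k=T_k^{<k-j}+T_k^{\ge k-j}$. Apply (3.1) and Lemma 7(a), with exponent $q$, to the first part. We obtain
$$\mathcal C\lesssim\sup_j\sup_{Q\in\mathcal D_j}\frac{1_Q}{\mu(Q)}\int_{Q^*}\sum_{k\ge j}|f_k|^q\,d\mu+\sum_{w\ge0}\sup_k\big(E_{k-w,q}T_k^{\ge w}f_k\big)^q.$$

The first term has $L^v$ norm $\lesssim\|(f_k)\|_{p,q}^q$. For $p<\infty$ this follows from the maximal theorem. For $p=\infty$ it holds because $Q^*$ consists of boundedly many cubes of $\mathcal D_j$.

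For the second term, bound the supremum over $k$ by the $\ell^p$ norm and use Lemma 7(c):
$$\Big\|\sup_kE_{k-w,q}T_k^{\ge w}f_k\Big\|_p\lesssim2^{-\varepsilon w}\big\|(\|f_k\|_p)_k\big\|_{\ell^p}\le2^{-\varepsilon w}\|(f_k)\|_{p,q}.$$
The last step uses $\ell^q\subset\ell^p$ if $p<\infty$, and $f_k\in\mathcal V_k$ if $p=\infty$. Summing in $w$ and using (3.7) completes the proof. ∎

## 4. Passing to the function spaces

We use two standard facts, both recorded in [BD, §2].

- For every even Schwartz function $\phi$ and every $N$, the kernel of $\phi(t\sqrt L)$ satisfies
$$|K_{\phi(t\sqrt L)}(x,y)|\le C_N\frac{(1+d(x,y)/t)^{-N}}{\max\{V(x,t),V(y,t)\}}.\tag{4.1}$$
- The Fefferman–Stein inequality [GLY] states that $\|(M_th_k)\|_{p,q}\lesssim\|(h_k)\|_{p,q}$ for $p<\infty$, $q\le\infty$ and $0<t<\min(p,q)$.

The next lemma is a form of Peetre's maximal inequality. The cutoff $\varphi$ is the one fixed before Theorem 4.

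**Lemma 8.** *Let $0<p,q\le\infty$, and let $h_k\in L^2$ satisfy $h_k=\varphi(2^{-k}\sqrt L)h_k$. Then*
$$\|(h_k)\|_{p,q}\approx\|(E_{k,1}h_k)\|_{p,q}\approx\|(E_{k,\infty}h_k)\|_{p,q}.$$

*Proof.* The third quantity dominates the other two, so it suffices to bound it by each of them. Fix $0<t<\min(1,p,q)$, and put $N=6n/t$ and $D_k(x,y)=1+2^kd(x,y)$. Define
$$h_k^*(x)=\operatorname*{ess\,sup}_y\frac{|h_k(y)|}{D_k(x,y)^N},\qquad R_kv(x)=\int\frac{v(y)\,d\mu(y)}{D_k(x,y)^{6n}\,V(y,2^{-k})}.$$
By (4.1), $|h_k(y)|\lesssim V(y,2^{-k})^{-1/2}\|h_k\|_2$. So $h_k^*$ is finite, by doubling.

By (4.1) and $D_k(x,y)\lesssim D_k(x,z)D_k(z,y)$,
$$h_k^*(x)\lesssim\int\frac{|h_k(y)|\,d\mu(y)}{D_k(x,y)^NV(y,2^{-k})}\le h_k^*(x)^{1-t}R_k(|h_k|^t)(x).$$
The kernel of $R_k$ varies by at most a bounded factor as $y$ ranges over a cube of $\mathcal D_k$. So Jensen's inequality gives $R_k(|h_k|^t)\lesssim R_k((E_{k,1}h_k)^t)$. Thus, for either choice $v_k=|h_k|$ or $v_k=E_{k,1}h_k$,
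$$E_{k,\infty}h_k\lesssim h_k^*\lesssim\big(R_k(v_k^t)\big)^{1/t}\lesssim M_tv_k.$$
For $p<\infty$, apply the Fefferman–Stein inequality. The case $p=q=\infty$ is immediate.

Let $q<p=\infty$. By Hölder's inequality, $(R_k(v_k^t))^{q/t}\lesssim R_k(v_k^q)$. For $x\in Q\in\mathcal D_j$ and $k\ge j$, we have $D_k(x,y)\gtrsim D_j(x_Q,y)$. Also $\int D_k(x,y)^{-3n}d\mu(x)\lesssim V(y,2^{-k})$. Therefore
$$\int_Q\sum_{k\ge j}R_k(v_k^q)\,d\mu\lesssim\int D_j(x_Q,y)^{-3n}\sum_{k\ge j}v_k(y)^q\,d\mu(y)\lesssim\mu(Q)\|(v_k)\|_{\infty,q}^q.$$
In the last step we split $X$ into the cubes of $\mathcal D_j$. ∎

**Proposition 9.** *Let $T$ and $A_{k,l}$ ($k\in\mathbb Z$, $l\ge0$) be bounded operators on $L^2$. Assume the following.*

1. *$A_{k,l}$ has reach at most $\kappa2^{l-k}$.*
2. *$A_{k,l}$ and $A_{k,l}^*$ have $L^r\to L^r$ norm at most $a_{k,l}2^{-l\sigma}$.*
3. *For every $f\in L^2$, $\psi(2^{-k}\sqrt L)Tf=\sum_lA_{k,l}\psi(2^{-k}\sqrt L)f$, with convergence in $L^2$.*

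*Then $T$ satisfies* (1.2) *and* (1.3)*, with $[F]_{s(\rho),u,\rho}$ replaced by $\sup_k\|(a_{k,l})_l\|_{\ell^\rho}$.*

*Proof.* Normalize this supremum to be $1$. Put
$$f_k=2^{k\alpha}\psi(2^{-k}\sqrt L)f,\qquad g_k=2^{k\alpha}\psi(2^{-k}\sqrt L)Tf,\qquad c_k=E_{k,\infty}f_k.$$
By Lemma 8, $c_k\in\mathcal V_k\cap L^2$. Choose functions $\omega_k,\omega_k'$ bounded by $1$ with $f_k=\omega_kc_k$ and $|g_k|=\omega_k'g_k$. For $c\in\mathcal V_k\cap L^2$, define
$$T_{k,l}c=E_k\big(\omega_k'A_{k,l}(\omega_kc)\big).$$
For $c,c'\in\mathcal V_k\cap L^2$ we have $\langle T_{k,l}c,c'\rangle=\langle A_{k,l}(\omega_kc),\overline{\omega_k'}c'\rangle$. So the matrices $T_{k,l}$ inherit the bounds in assumptions 1 and 2.

By assumption 3, $\sum_{l\le N}T_{k,l}c_k\to E_{k,1}g_k$ pointwise as $N\to\infty$. Apply Theorem 6 to the operators with $|k|,l\le N$, and then use Fatou's lemma and Lemma 8:
$$\|(g_k)\|_{p,q}\approx\|(E_{k,1}g_k)\|_{p,q}\lesssim\|(c_k)\|_{p,q}\approx\|(f_k)\|_{p,q}.$$
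This is (1.2). The same argument for a single $k$, with $q=p$, gives $\|g_k\|_p\lesssim\|f_k\|_p$ uniformly in $k$. This implies (1.3). ∎

## 5. Proofs of the multiplier theorems

### 5.1. Finite propagation speed

It is well known that (GE) implies that $\cos(t\sqrt L)$ has reach $\lesssim|t|$ [Si]. We include an argument that is valid for quasi-metrics.

Let $f,g\in L^2$ vanish outside sets at distance $D>0$. By (GE) and Schur's test,
$$|\langle e^{-tL}f,g\rangle|\lesssim e^{-D^2/(2ct)}\|f\|_2\|g\|_2.$$
Put $w(t)=\langle\cos(t\sqrt L)f,g\rangle$ and $a=D/\sqrt c$. For $\lambda>0$,
$$\int_0^\infty e^{-\lambda t}w(t)\,dt=\lambda\int_0^\infty e^{-\lambda^2t}\langle e^{-tL}f,g\rangle\,dt=O(\lambda^{-1}e^{-a\lambda}).$$
So the entire function $\lambda\mapsto\int_0^ae^{\lambda(a-t)}w(t)\,dt$ tends to zero along the positive axis. It has exponential type and is bounded on the closed left half-plane. By the Phragmén–Lindelöf principle in the two right quadrants and Liouville's theorem, it vanishes identically. Hence $w=0$ on $[-a,a]$.

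Fourier inversion now gives the following consequence. If $H$ is an even Schwartz function with $\operatorname{supp}\widehat H\subset[-b,b]$, then $H(2^{-k}\sqrt L)$ has reach $\lesssim b2^{-k}$.

### 5.2. Proof of Theorem 1

Choose an even Schwartz function $\Phi$ with compactly supported Fourier transform and no zeros on $[-4,4]$. Define
$$G_k(\lambda)=\frac{\varphi(\lambda)}{\Phi(\lambda)}F(2^k|\lambda|),\qquad A_{k,l}=(\Phi\cdot\Delta_lG_k)(2^{-k}\sqrt L).$$
On $(0,\infty)$, the function $\varphi/\Phi$ is a finite sum of products of $C_c^\infty$ functions with dilates of $\eta$. Fixed dilations, reflection, and multiplication by $C_c^\infty$ functions are bounded on Besov spaces. Hence
$$\sup_k\|G_k\|_{B^{s(\rho)}_{u,\rho}}\lesssim[F]_{s(\rho),u,\rho}.\tag{5.1}$$
We check the three assumptions of Proposition 9.

*Assumption 1.* The function $\Phi\cdot\Delta_lG_k$ is even and Schwartz, with Fourier support in $[-C2^l,C2^l]$. By §5.1, $A_{k,l}$ has reach $\lesssim2^{l-k}$.

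*Assumption 2.* Let $Q\in\mathcal D_{k-l}$ and $\gamma=1/r-1/2$. Split the symbol $\Phi\cdot\Delta_lG_k$ over the intervals $J_0=[0,1)$ and $J_i=[2^{i-1},2^i)$, $i\ge1$. Apply $\mathrm{ST}(r,u)$ to the $i$-th piece, with $R=2^{k+i}$ and the ball $B(x_Q,C_02^{l-k})$. This gives
$$\|A_{k,l}1_Q\|_{r\to2}\lesssim\mu(Q)^{-\gamma}\sum_{i\ge0}2^{(l+i)n\gamma}\sup_{J_i}|\Phi|\ \|\Delta_lG_k\|_u\lesssim\mu(Q)^{-\gamma}2^{ln\gamma}\|\Delta_lG_k\|_u.$$
The function $A_{k,l}(1_Qf)$ vanishes outside $Q^*$. Hölder's inequality and bounded overlap therefore give
$$\|A_{k,l}\|_{r\to r}\lesssim2^{ln\gamma}\|\Delta_lG_k\|_u=2^{-l\sigma}\,2^{ls(\rho)}\|\Delta_lG_k\|_u.$$
The adjoint has the complex conjugate symbol, so it satisfies the same bound. We may thus take $a_{k,l}=C2^{ls(\rho)}\|\Delta_lG_k\|_u$.

*Assumption 3.* The sums $\sum_{l\le N}\Delta_lG_k$ converge boundedly to $G_k$ at every Lebesgue point. If $u=\infty$, then $G_k$ is continuous and they converge everywhere. If $u<\infty$, then $\mathrm{ST}(r,u)$, applied to indicator functions, shows that the spectral measure of $\sqrt L$ vanishes on Lebesgue null sets. In both cases
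$$\sum_{l\le N}A_{k,l}\longrightarrow\varphi(2^{-k}\sqrt L)F(\sqrt L)\quad\text{strongly on }L^2.$$
Since $\varphi\psi=\psi$, assumption 3 holds with $T=F(\sqrt L)$.

Proposition 9 and (5.1) prove the theorem. ∎

### 5.3. Proof of Corollary 2

Part 1 is Theorem 1 with $(r,u)=(2,\infty)$. For the other parts we may assume $\tilde q<\infty$.

If $y\in B(x,t)$ and $t\ge1/R$, then $V(x,t)\lesssim(Rt)^nV(y,1/R)$. So (P) and Minkowski's inequality give $\mathrm{ST}(1,\tilde q)$. This proves part 2.

Apply bilinear Riesz–Thorin interpolation to $(G,f)\mapsto G(\sqrt L/R)(1_{B(x,t)}f)$, where $G$ is supported in $[0,1]$. From $\mathrm{ST}(1,\tilde q)$ and $\mathrm{ST}(2,\infty)$ we obtain $\mathrm{ST}(r,u)$ whenever
$$\frac1u=\Big(\frac2r-1\Big)\frac1{\tilde q},\qquad1\le r\le2.$$
The condition $r>\rho$ is then equivalent to $u>\tilde q\rho/(2-\rho)$. This proves part 3. ∎

### 5.4. Proof of Theorem 4

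Apply Proposition 9 with $L=-\Delta$, $T=m(D)$ and $A_{k,l}=(\Delta_lm_k)(2^{-k}D)$. The convolution kernel of $A_{k,l}$ is supported in $|x|\lesssim2^{l-k}$. Both $A_{k,l}$ and its adjoint have $L^r$ norm $\|\Delta_lm_k\|_{M_r}$. Assumption 3 follows from bounded almost everywhere convergence of the symbols. This proves the first assertion.

For (1.4), take $\rho=p$, $q=2$, $\alpha=0$ and $1/r=1/2+1/u$, so that $p<r\le2$. The Hausdorff–Young and Hölder inequalities give $\|(\Delta_lm_k)(D)\|_{r\to2}\lesssim\|\Delta_lm_k\|_u$. Localizing to cubes of side $2^l$, as in §5.2, gives
$$\|\Delta_lm_k\|_{M_r}\lesssim2^{ln(\frac1r-\frac12)}\|\Delta_lm_k\|_u.$$
So (1.4) follows from the first assertion. ∎

**Remark.** The hypothesis $\rho<r$ in Theorem 1 cannot be relaxed to $\rho\le r$. For $-d^2/dx^2$ on $\mathbb R$, the condition $\mathrm{ST}(r,u)$ holds with $1/u=1/r-1/2$. For $1<\rho=r<2$ the relevant space would be $B^{1/u}_{u,\rho}(\mathbb R)$, whose norm does not control the supremum norm.

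## 6. Sharpness: proof of Theorem 3

We use the standard dyadic cubes of $\mathbb R^n$. The quasi-norms are independent of $\psi$ up to equivalence [FJ, BBD]. So we may take $\psi\ge0$ with $\psi=1$ on $[3/4,5/4]$.

Write $s=s(\rho)$ and $t_j=4^j$. Fix a nonzero $\chi\in C_c^\infty(0.9,1.1)$, and define
$$m(\lambda)=\chi(\lambda)\sum_{j\ge1}j^{-1/\rho}\,t_j^{-s}\,e^{it_j\lambda^2},\qquad F(\lambda)=\sum_{k\in\mathbb Z}m(2^{-k}\lambda).$$

**Step 1: regularity.** For an integer $N>s$ and $t\ge1$, we have $\|\Delta_l(\chi e^{it\lambda^2})\|_\infty\lesssim\min\{1,(t2^{-l})^N\}$. Hence
$$2^{ls}\|\Delta_lm\|_\infty\lesssim\sum_{j\ge1}j^{-1/\rho}\,2^{-\min(s,N-s)|l-2j|}.$$
This sequence lies in $\ell^\tau$ for every $\tau>\rho$. So $[F]_{s,\infty,\tau}<\infty$ for all such $\tau$.

**Step 2: the kernel $K$ of $m(|D|)$ is not in $L^\rho$.** Let $K_t$ be the inverse Fourier transform of $\chi(|\xi|)e^{it|\xi|^2}$, and let $Y_t=\{t\le|x|\le3t\}$.

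The dispersive estimate gives $\|K_t\|_\infty\lesssim t^{-n/2}$. Integration by parts gives $|K_t(x)|\le C_N(t+|x|)^{-N}$ outside $Y_t$, for every $N$. Also $\|K_t\|_2$ is a positive constant. So for large $t$,
$$\int_{Y_t}|K_t|^\rho\ge\|K_t\|_\infty^{\rho-2}\int_{Y_t}|K_t|^2\gtrsim t^{s\rho}.$$
The annuli $Y_{t_j}$ are disjoint, and on $Y_{t_j}$ we have $K=j^{-1/\rho}t_j^{-s}K_{t_j}+O(t_j^{-N})$. Thus $\int_{Y_{t_j}}|K|^\rho\gtrsim1/j$ for large $j$, and $K\notin L^\rho$. Since $K$ is bounded, $K\notin L^v$ for every $v\le\rho$.

**Step 3: failure at one frequency.** Let $\mathcal S_0$ be the space of Schwartz functions with spectrum in $0.8\le|\xi|\le1.2$. We claim that the inequality
$$\|K*h\|_v\le C\|h\|_v\qquad(h\in\mathcal S_0)\tag{6.1}$$
fails whenever $n|1/v-1/2|\ge s$.

Choose $h_1\in\mathcal S_0$ with $K*h_1=K$. If $v\le\rho$, then $h=h_1$ contradicts Step 2. Otherwise $v>2$ and $v'\le\rho$. In that case (6.1) would give, for all Schwartz functions $g$,
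$$|K*g(0)|=|h_1*K*(h_1*g)(0)|\le C\|h_1\|_{v'}\|h_1\|_1\|g\|_v.$$
This implies $K\in L^{v'}$, again contradicting Step 2.

For $h\in\mathcal S_0$, both $h$ and $F(|D|)h=K*h$ have only one nonzero Littlewood–Paley piece. Their Besov and Triebel–Lizorkin quasi-norms are therefore comparable to their $L^p$ norms; for $p=\infty$, use Lemma 8. So boundedness for either quasi-norm implies (6.1) with $v=p$.

It remains to show that boundedness for the $\dot F^\alpha_{p,q}$ quasi-norm also implies (6.1) with $v=q$.

**Step 4: many frequencies.** We combine de Leeuw's periodization with the ergodic theorem. The latter takes the place of the random constructions used for related counterexamples in [CS].

Fix $h\in\mathcal S_0$ and $\Lambda\ge1$. With $\xi$ running over $(2\pi/\Lambda)\mathbb Z^n$, define the trigonometric polynomials
$$h_\Lambda(x)=\sum_{z\in\mathbb Z^n}h(x+\Lambda z)=\Lambda^{-n}\sum_\xi\widehat h(\xi)e^{ix\cdot\xi},\qquad\tilde h_\Lambda(x)=\Lambda^{-n}\sum_\xi m(|\xi|)\widehat h(\xi)e^{ix\cdot\xi}.$$
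Write $\langle\cdot\rangle_q$ for the normalized $L^q$ quasi-norm on the torus $\mathbb R^n/\Lambda\mathbb Z^n$. The doubling map on this torus is ergodic. So the sequence $(2^kx)_{k\ge1}$ is equidistributed on it for almost every $x$.

Choose a Schwartz function $\zeta$ with spectrum in $|\xi|\le1/20$ and $|\zeta|\ge1$ on $[0,1]^n$. Set
$$f_N(x)=\zeta(x)\sum_{k=1}^N2^{-k\alpha}h_\Lambda(2^kx).$$
The $k$-th term has spectrum in $\frac342^k\le|\xi|\le\frac542^k$, so it is exactly the $k$-th Littlewood–Paley piece of $f_N$. We claim that
$$\limsup_{N\to\infty}N^{-1/q}\|f_N\|_{\dot F^\alpha_{p,q}}\le C\langle h_\Lambda\rangle_q,\tag{6.2}$$
with $C$ independent of $h$ and $\Lambda$.

This is immediate for $q=\infty$. For $p,q<\infty$ it follows from equidistribution and dominated convergence. For $q<p=\infty$, let $Q\in\mathcal D_j$. The mean of $|h_\Lambda(2^k\cdot)|^q$ over $Q$ is at most $2^n\langle h_\Lambda\rangle_q^q$ when $2^{k-j}\ge\Lambda$, and there are at most $1+\log_2\Lambda$ other indices $k\ge j$. This proves (6.2).

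Since $m$ is uniformly continuous, for $1\le k\le N$ we have
$$2^{k\alpha}\psi(2^{-k}|D|)F(|D|)f_N=\zeta\,\tilde h_\Lambda(2^k\cdot)+\epsilon_k,$$
where $\epsilon_k$ does not depend on $N$ and $\|\epsilon_k\|_\infty\to0$ as $k\to\infty$. Equidistribution and Fatou's lemma on $[0,1]^n$ give, for all $p$ and $q$,
$$\liminf_{N\to\infty}N^{-1/q}\|F(|D|)f_N\|_{\dot F^\alpha_{p,q}}\ge\langle\tilde h_\Lambda\rangle_q.\tag{6.3}$$

Suppose that $F(|D|)$ is bounded for the $\dot F^\alpha_{p,q}$ quasi-norm. Then (6.2) and (6.3) give
$$\|\tilde h_\Lambda\|_{L^q([-\Lambda/2,\Lambda/2]^n)}\le C\|h_\Lambda\|_{L^q([-\Lambda/2,\Lambda/2]^n)}.$$
Let $\Lambda\to\infty$. The right side tends to $C\|h\|_q$, because $h$ is Schwartz. The functions $\tilde h_\Lambda$ are Riemann sums that converge pointwise to $K*h$. Fatou's lemma yields (6.1) with $v=q$. By Step 3, this completes the proof. ∎
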